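\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ho}{{\rm H}}
\newcommand{\IH}{{\rm IH}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\h}{\mathfrak h}
\newcommand{\M}{\mathfrak M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
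\newcommand{\ot}{\otimes}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\title[Graded Hecke algebras and Calogero--Moser spaces]
{Graded Hecke algebras and the cohomology of Calogero--Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectrum of the center of a graded Hecke algebra whose
parameter at the identity is zero. For every finite linear group, its
intersection cohomology vanishes in odd degrees. For rational Cherednik
algebras this spectrum is the Calogero--Moser space, and we settle the
conjectures of Bonnaf\'e and Rouquier on its cohomology. For every complex
reflection group and every parameter, the equivariant cohomology modulo
torsion is the Rees algebra they predicted, and the graded algebra they
predicted is a subalgebra of the ordinary cohomology. The torsion can be
nonzero: both conjectures fail as stated for the Weyl group of type $B_n$,
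for every $n\geq 7$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Lusztig's graded Hecke algebra \cite{Lusztig} for a Coxeter group $G$ deforms
the skew group algebra $S(V)\# G$ and leaves its center $S(V)^G$ unchanged.
Drinfeld \cite{Drinfeld} defined such algebras for all finite subgroups of
${\rm GL}(V)$. Ram and Shepler \cite{RS} classified them for complex
reflection groups, and Shepler and Witherspoon \cite{SW} identified their
parameters with the constant classes in ${\rm HH}^2(S(V)\# G)$. For a general
group the center does change. If the parameter at the identity vanishes, the
spectrum $X$ of the center is a deformation of the orbifold $V^*/G$. The
orbifold is contractible, but $X$ need not be, and one would like to read its
cohomology from the group.

The most studied case is $V=\h\oplus\h^*$, where $G$ is a complex reflection
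group on $\h$. Here the algebra is a rational Cherednik algebra with
parameter $c$, and $X=X_c$ is the Calogero--Moser space. Filter the center
$Z(\CC G)$ of the group algebra by the codimension of fixed spaces. Etingof
and Ginzburg \cite[Theorem 1.8]{EG} used Hochschild cohomology to prove that
$\Ho^*(X_c)\cong\gr Z(\CC G)$ when $X_c$ is smooth, and Ginzburg and Kaledin
\cite{GK} proved the analogue for symplectic resolutions. Smoothness is rare,
however. Among irreducible groups it occurs only for symmetric groups,
$G(r,1,n)$ and $G_4$ \cite{Bellamy}.

Bonnaf\'e and Rouquier \cite{BR} proposed an answer for all groups and all
parameters (see also \cite{BS}). The torus $T=\CC^\times$ acts on $X_c$, and
its fixed points partition the irreducible characters of $G$ into
Calogero--Moser families. Let $B_c\subset Z(\CC G)$ be the span of the
idempotents of these families. The conjectures assert isomorphisms of graded
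algebras
\begin{align}
 \Ho^*(X_c)&\cong \gr B_c, \label{COH}\\
 \Ho^*_T(X_c)&\cong \Rees B_c, \label{ECOH}
\end{align}
where degrees on the right are doubled. In particular they predict that odd
cohomology vanishes. Bonnaf\'e and Shan \cite{BS} proved (\ref{ECOH}) for
smooth $X_c$. For singular $X_c$ we know of results only in special cases,
such as $c=0$ and groups of small rank.

We prove three results.
\begin{itemize}
\item[(1)] For every $G$ and every $c$, the isomorphism (\ref{ECOH}) holds
modulo torsion. Moreover $\gr B_c$ is a subalgebra of
$\Ho^{\rm even}(X_c)$, and its codimension is $\dim\Ho^{\rm odd}(X_c)$
(Theorem~\ref{main}).
\item[(2)] Odd cohomology does occur. For the Weyl group $G(2,1,n)$ with
$n\geq 7$ there are parameters for which $\Ho^7(X_c)\neq 0$, so that
(\ref{COH}) and (\ref{ECOH}) both fail (Theorem~\ref{typeB}).
\item[(3)] Odd {\em intersection} cohomology always vanishes. This holds for
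the graded Hecke algebras of every finite linear group, with no symplectic
structure assumed (Theorem~\ref{IHthm}).
\end{itemize}
Our counterexamples have unequal parameters. For equal parameters, (1) reduces
both conjectures to the vanishing of odd cohomology, which we do not decide.

The main tool is the Koszul complex that computes Hochschild cohomology. In
Sections \ref{sec:center} and \ref{sec:IH} we place it on a resolution of $X$
and observe that it splits at infinity, where the algebra degenerates to
$S(V)\# G$. This is a variant of the method of resolving the diagonal, used for
smooth moduli spaces by Ellingsrud and Str\o mme \cite{ES} and by McGerty and
Nevins \cite{MN}. In Section \ref{sec:CM} we construct classes on the
resolution, adapting the use of equivariant Chern characters in \cite{BS}.
In Section \ref{sec:weights} we descend them to the singular space by a bound
on weights. Section \ref{sec:B} contains the counterexamples. The smallest
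one uses the graded Hecke algebra for a nonfaithful action studied in
\cite{SW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Terminology and notation}

Varieties are complex, and cohomology has complex coefficients. Let $G$ be a
finite subgroup of ${\rm GL}(V)$ and let $d=\dim V$. We use one letter
$\chi\in\Irr G$ for an irreducible representation and its character. Given
skew-symmetric forms $a_g$ on $V$, put
$$
 H=(T(V)\# G)\Big/\Big(vw-wv-\sum_{g\in G}a_g(v,w)\,g\Big),
$$
filtered by subspaces $H_{\leq k}$ with $V$ in degree $1$ and $G$ in degree
$0$. It is a {\bf graded Hecke algebra} if the natural map
$S(V)\# G\to\gr H$ is an isomorphism. {\em We assume throughout that this
holds and that $a_1=0$.} By \cite[Corollary 8.17]{SW},
\begin{equation}\label{support}
 a_g\neq 0\ \Longrightarrow\ \det g=1,\quad \codim V^g=2,\quad a_g(V^g,V)=0.
\end{equation}
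Let $Z$ be the center of $H$, let $X=\Spec Z$, and let $e=|G|^{-1}\sum_g g$.

We normalize the intersection complex $\IC$ of a normal variety to be $\CC$ in
degree $0$ on the smooth locus. Its cohomology is $\IH^*$, and
$\iota:\CC\to\IC$ is the natural map. For a projective resolution $\pi$, the
decomposition theorem \cite{BBD} gives maps
\begin{equation}\label{decomp}
 \IC\xrightarrow{\ s\ }R\pi_*\CC\xrightarrow{\ p\ }\IC,
 \qquad ps=1,\qquad s\iota=\pi^*.
\end{equation}
The last equality holds because the fibers of $\pi$ are connected, so that the
summand complementary to $\IC$ lies in positive degrees.

Let $A'\subset A$ be semialgebraic sets. Suppose $E^\bullet$ is a finite
sequence of vector bundles on $A$, with a differential defined over $A'$ that
makes it exact there. The difference construction \cite{ABS} gives a
{\bf relative Chern character} $\ch(E^\bullet)\in\Ho^{\rm even}(A,A')$. It is
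natural in the pair, additive, and compatible with tensoring by a bundle on
$A$. Its image in $\Ho^*(A)$ is $\sum(-1)^k\ch(E^k)$.

We write $T=\CC^\times$ and $\Ho_T^*({\rm pt})=\CC[u]$, and {\bf torsion}
means $u$-torsion. Equivariant cohomology may be computed with the unit circle
in place of $T$. Equivariant Chern characters lie in $\prod_k\Ho^k_T$. The
{\bf localization theorem} says that restriction to the fixed locus has
torsion kernel and cokernel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Centers and modules of graded Hecke algebras}\label{sec:center}

For symplectic groups the next result is due to Etingof and Ginzburg
\cite{EG}. Their argument applies to any group, as we now check.

\begin{prop}\label{center}
We have $\gr Z=S(V)^G$. Hence $X$ is a normal variety of dimension $d$ and $H$
is finite over $Z$. Over a dense open subset of $X$, the module $He$ is a
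vector bundle of regular representations of $G$, and $H=\End_Z(He)$.
\end{prop}

\begin{proof}
The center of $S(V)\#G$ is $S(V)^G$, so $\gr Z\subset S(V)^G$.

Suppose first that $G\subset{\rm SL}(V)$. Lift invariants of degrees $i,j$ to
symmetric tensors, with images $f,f'\in H$. These commute with $G$, and
$[f,H_{\leq k}]\subset H_{\leq k+i-2}$. Consider the symbol of $[f,f']$ in
degree $i+j-2$. It commutes with $V$ by the Jacobi identity, so it lies in
$S(V)$. It also lies in $\sum_{g\neq1}S(V)g$, because $a_1=0$. It is therefore
zero.

If $eHe$ were noncommutative, the leading term of its commutator would thus be
a nonzero biderivation of $S(V)^G$ of degree at most $-3$. As $G$ acts freely
in codimension one, this would lift to a polynomial bivector field on $V^*$.
Such fields have degree at least $-2$. So $eHe$ is commutative.

The map $H\to\End_{eHe}(He)$ is an isomorphism, since on associated graded
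spaces it induces Auslander's isomorphism
$S(V)\#G\cong\End_{S(V)^G}S(V)$. Right multiplication by an element of $eHe$
is thus given by a central element of $H$. Hence $Ze=eHe$. Multiplication by
$e$ preserves the degree of central elements, so $\gr Z=S(V)^G$.

For general $G$, put $G^+=G\cap{\rm SL}(V)$. By (\ref{support}), $V$ and $G^+$
generate a graded Hecke algebra $H^+\subset H$. The algebra $Z(H^+)^G$ lies in
$Z$, and its associated graded algebra is $S(V)^G$.

Finally, $H\to\End_Z(He)$ is injective and both sides have rank $|G|^2$ over
$Z$, while $\Hom_G(\chi,He)$ has rank $\chi(1)$. All three facts can be
checked on associated graded modules. They give the last assertion.
\end{proof}

For $t\in\CC$, let $H_t$ be the graded Hecke algebra with forms $t^2a_g$.
Multiplying the action of $V$ on an $H$-module $M$ by $t$ gives an
$H_t$-module $M^{(t)}$. For $H_t$-modules $M$ and $M'$, put
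$C^k(M,M')=\Hom_G(\Wedge^kV\ot M,M')$ and
$$
 (\partial\phi)(v_0\wedge\cdots\wedge v_k\ot m)
 =\sum_j(-1)^j\big(v_j\,\phi(\omega_j\ot m)-\phi(\omega_j\ot v_jm)\big),
$$
where $\omega_j$ is the wedge product with $v_j$ omitted.

\begin{lemma}\label{koszul}
This is a complex, and its cohomology is $\Ext^*_{H_t}(M,M')$.
\end{lemma}

\begin{proof}
In $(\partial^2\phi)(\omega\ot m)$, the terms in which $V$ acts on both
modules cancel. By $G$-equivariance of $\phi$, the other terms add up to
$$
 \pm\, t^2\sum_g\phi\big((g-1)(a_g\lrcorner\,\omega)\ot gm\big).
$$
By (\ref{support}) the contraction $a_g\lrcorner\,\omega$ lies in
$\Wedge^\bullet V^g$, so the sum is zero. Our complex is $\Hom_{H_t}(-,M')$
applied to a complex of projective modules
$H_t\ot_{\CC G}(\Wedge^\bullet V\ot M)$. The latter resolves $M$, because its
associated graded complex is the Koszul resolution.
\end{proof}

\subsection*{A family of modules on a resolution}
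Form the Rees algebras $\mathbf H=\bigoplus_k H_{\leq k}h^k$ and
$\mathbf Z=\bigoplus_k Z_{\leq k}h^k$, so that $\mathbf H/(h-t)=H_t$. Let
$\cX=\Spec\mathbf Z$. The grading gives a {\bf scaling} action of $\CC^\times$
that contracts $\cX$ to a vertex. The fibers of $h$ over $1$ and $0$ are $X$
and $V^*/G$, and scaling identifies $\{h\neq0\}$ with $X\times\CC^\times$.

Choose an equivariant projective resolution $\pi:\cY\to\cX$ on which
$$
 \cP=\pi^*(\mathbf He)/(\mathcal O_{\cY}\text{-torsion})
$$
is a vector bundle. To obtain one, resolve the dominant component of the
Grassmannian of rank $|G|$ quotients of $\mathbf He$. The fiber $M_y$ of $\cP$
at $y$ is an $H_{h(y)}$-module on which $\mathbf Z$ acts through $\pi(y)$.
Put $Y=h^{-1}(1)\subset\cY$. Then $\pi:Y\to X$ is a resolution, and
$M_{t\cdot y}\cong M_y^{(t)}$ for $y\in Y$ and $t\neq0$.

We compactify $Y$ topologically. Choose homogeneous generators $f_j$ of
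$\mathbf Z$ of positive degree, and put $\nu=\sum|f_j|^{1/\deg f_j}$. Define
$$
 \overline Y=\{y\in\cY:\nu(y)=1,\ h(y)\in[0,\infty)\},\qquad
 Y_\infty=\overline Y\cap h^{-1}(0).
$$
These sets are compact. The map $y\mapsto\nu(y)^{-1}\cdot y$ identifies $Y$
with $\overline Y\setminus Y_\infty$, compatibly with $\cP$.

For $y\in Y_\infty$, the fiber $M_y$ is a module over $S(V)\#G$ on which some
homogeneous invariant of positive degree is invertible. The Koszul complex
$\Wedge^\bullet V^*\ot M_y$ is therefore exact. We obtain compactly supported
classes
\begin{equation}\label{delta}
 \delta_\chi=\ch\Hom_G(\chi,\Wedge^\bullet V^*\ot\cP)\in
 \Ho^{\rm even}(\overline Y,Y_\infty)=\Ho^{\rm even}_c(Y).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersection cohomology of the center}\label{sec:IH}

\begin{thm}\label{IHthm}
Let $H$ be a graded Hecke algebra with $a_1=0$ for a finite subgroup $G$ of
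${\rm GL}(V)$, and let $X$ be the spectrum of its center. Then $\IH^k(X)=0$
for odd $k$, and $\dim\IH^*(X)$ is at most the number of conjugacy classes
of~$G$.
\end{thm}

The complexes $C^\bullet(M_x,M_y)$ form a complex $\cQ$ of vector bundles on
$Y\times Y$. Modules with different central characters have no extensions. By
Lemma \ref{koszul}, $\cQ$ is thus exact off $\Sigma=Y\times_XY$, and
$\ch(\cQ)$ is a class supported on $\Sigma$. Since $\Sigma$ is proper over the
first factor, this class has an image in
$$
 \Ho^*(Y\times\overline Y,\,Y\times Y_\infty)=\Ho^*(Y)\ot\Ho_c^*(Y).
$$

\begin{lemma}\label{diagonal}
This image is $\sum_\chi\ch\Hom_G(\cP,\chi)\ot\delta_\chi$. For general
$x\in Y$,
\begin{equation}\label{degree}
 \sum_\chi\chi(1)\int_Y\delta_\chi=\int_{\{x\}\times Y}\ch(\cQ)=(-1)^d.
\end{equation}
\end{lemma}

\begin{proof}
On $Y\times\overline Y$ consider the complex with fibers
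$C^\bullet(M_x^{(h(y))},M_y)$. Over $Y\times Y$ it is $\cQ$ with the
differential multiplied by a positive function, so it is isomorphic to $\cQ$.
Over $Y\times Y_\infty$, the space $V$ acts on the first module by zero. There
the differential respects the decomposition
$$
 C^k=\bigoplus_\chi\Hom_G(M_x,\chi)\ot\Hom_G(\chi,\Wedge^kV^*\ot M_y)
$$
and is the one used in (\ref{delta}). The relative Chern character depends
only on the bundles and on the differential over $Y\times Y_\infty$. This
proves the first assertion, and with it the first equality in (\ref{degree}).

Near a general point $x$, the map $\pi$ is an isomorphism and $H=\End(\cP)$.
By Morita equivalence, the restriction of $\cQ$ to $\{x\}\times Y$ is
$R\mathcal Hom(\CC_x,\mathcal O_Y)=\CC_x[-d]$. This gives the second equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IHthm}]
Let $\Phi$ be the operator on $\Ho^*(Y)$ given by the correspondence
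$\ch(\cQ)$. By Lemma \ref{diagonal},
$$
 \Phi(\alpha)={\rm pr}_{1*}\big(\ch(\cQ)\,{\rm pr}_2^*\alpha\big)
 =\sum_\chi\ch\Hom_G(\cP,\chi)\int_Y\delta_\chi\,\alpha .
$$
So $\Phi$ kills odd classes and has rank at most $|\Irr G|$.

A class of degree $2d+2j$ supported on $\Sigma$ is the same as a morphism
$R\pi_*\CC\to R\pi_*\CC[2j]$, and the two act on cohomology in the same way
\cite[\S8.6]{CG}. Write $\Phi=\sum\Phi_j$ accordingly, and use the maps in
(\ref{decomp}). As $\IC$ is a shifted simple perverse sheaf, $p\Phi_js=0$ for
$j<0$ and $p\Phi_0s$ is a scalar. Over a dense open set $\Sigma$ is the
diagonal, and (\ref{degree}) shows that the scalar is $(-1)^d$. The terms with
$j>0$ raise degrees. Hence $p\Phi s$ is invertible on $\IH^*(X)$, and the
theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology of Calogero--Moser spaces}\label{sec:CM}

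From now on $G\subset{\rm GL}(\h)$ is a complex reflection group,
$n=\dim\h$, and $V=\h\oplus\h^*$. For each reflection $r$, choose
$\alpha_r\in\h^*$ and $\alpha_r^\vee\in\h$ spanning the images of $r-1$, with
$\langle\alpha_r,\alpha_r^\vee\rangle=2$. Let $c$ be a class function on the
reflections. The {\bf rational Cherednik algebra} $H$ is the graded Hecke
algebra with relations
$$
 [x,x']=[y,y']=0,\qquad
 [y,x]=-\sum_rc(r)\langle\alpha_r,y\rangle\langle x,\alpha_r^\vee\rangle\,r
$$
for $x,x'\in\h^*$ and $y,y'\in\h$. The variety $X=X_c$ is the
{\bf Calogero--Moser space}.

Grade $H$ with $\h^*$ in degree $1$, $\h$ in degree $-1$, and $G$ in degree
$0$. This gives an action of $T$ on $X$. Central elements of degree zero act
by scalars on the Verma module $\Delta(\chi)=H\ot_{S(\h)\#G}\chi$, where $\h$
kills $\chi$. These scalars determine a fixed point $x_\chi\in X^T$. The map
$\chi\mapsto x_\chi$ is onto $X^T$ \cite{Gordon03,BR}, and its fibers are the
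{\bf Calogero--Moser families}.

For $z=\sum z_g\,g$ in $Z(\CC G)$, let $z(\chi)$ be the scalar by which $z$
acts on $\chi$. Thus
\begin{equation}\label{fourier}
 \chi(1)z(\chi)=\sum_gz_g\chi(g),\qquad
 z_{g^{-1}}=\frac1{|G|}\sum_\chi z(\chi)\chi(1)\chi(g).
\end{equation}
Let $B_c$ consist of those $z$ for which $z(\chi)$ is constant on families. It
is the algebra of functions on $X^T$, so $\Ho^*_T(X^T)=B_c[u]$. Put
$\ell(g)=\codim\h^g$ and
$$
 F_iB_c=\{z\in B_c: z_g=0\text{ if }\ell(g)>i\},\qquad
 \Rees B_c=\bigoplus_{i\geq0}u^iF_iB_c.
$$
Then $\gr B_c=\Rees B_c/(u)$.

\begin{thm}\label{main}
Let $G$ be any complex reflection group and $c$ any parameter.
\begin{itemize}
\item[(i)] The restriction map $\Ho^*_T(X_c)\to B_c[u]$ has image
$\Rees B_c$, and its kernel is the torsion submodule.
\item[(ii)] The surjection $\Ho^*_T(X_c)\to\Rees B_c$ of graded
$\CC[u]$-algebras has a canonical section.
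\item[(iii)] The graded algebra $\gr B_c$ embeds in $\Ho^{\rm even}(X_c)$,
with codimension equal to $\dim\Ho^{\rm odd}(X_c)$.
\end{itemize}
\end{thm}

\begin{cor}\label{equiv}
For a given pair $G,c$, each of (\ref{COH}) and (\ref{ECOH}) is equivalent to
$\Ho^{\rm odd}(X_c)=0$. Both hold when $X_c$ is a rational homology manifold,
for example when it has only quotient singularities.
\end{cor}

\begin{proof}
For (\ref{COH}) use (iii). If odd cohomology vanishes, then $\Ho_T^*(X_c)$ is
free and (i) gives (\ref{ECOH}). Conversely, if $\Ho^*_T(X_c)$ is even and
torsion free, the Gysin sequence shows that $\Ho^*(X_c)$ is even. For a
rational homology manifold $\Ho^*=\IH^*$, and Theorem \ref{IHthm} applies.
\end{proof}

The action of $T$ extends to $\cX$, fixing $h$ and commuting with scaling. We
choose the resolution in Section \ref{sec:center} equivariant for both
actions, and the $f_j$ homogeneous for both gradings. The unit circle of $T$
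then acts on $(\overline Y,Y_\infty)$. In this section all Chern characters,
including the $\delta_\chi$, are equivariant. The fixed locus $Y^T$ is compact,
and it maps onto $X^T$ by Borel's fixed point theorem.

We need the following result, which is proved in Section \ref{sec:weights}.
Here $W$ is the weight filtration of the mixed Hodge structure.

\begin{prop}\label{descent}
\begin{itemize}
\item[(i)] The weights of $\Ho^k_T(X)$ are at most $k$, and
$W_{k-1}\Ho^k_T(X)$ is the set of its torsion elements.
\item[(ii)] Let $\beta\in\Ho_T^k(X^T)$. If the pullback of $\beta$ to $Y^T$
extends to a class in $\Ho^k_T(Y)$, then $\beta$ extends to a class in
$\Ho_T^k(X)$.
\end{itemize}
\end{prop}

Normalize $u$ so that a graded line of degree one has Chern character $e^u$.
Put
$$
 D_+(g)=\det(1-e^ug\,|\,\h^*),\qquad D_-(g)=\det(1-e^{-u}g\,|\,\h).
$$
Each is $u^{n-\ell(g)}$ times a unit of $\CC[[u]]$. On $Y$ define
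$$
 \kappa_\chi=\sum_k(-1)^k\ch\Hom_G(\chi,\Wedge^k\h^*\ot\cP),\qquad
 \rho_g=\sum_\chi\chi(g)\ch\Hom_G(\chi,\cP).
$$
Since characters are multiplicative on tensor products,
\begin{equation}\label{traces}
 \sum_\chi\chi(g)\kappa_\chi=D_+(g)\rho_g,\qquad
 \sum_\chi\chi(g)\delta_\chi=D_-(g)\sum_\chi\chi(g)\kappa_\chi,
\end{equation}
where the second identity holds after forgetting supports.

\begin{lemma}\label{block}
If $x\in X^T$ and $x\neq x_\chi$, then $\kappa_\chi$ restricts to zero on
$\pi^{-1}(x)$.
\end{lemma}

\begin{proof}
The commuting operators in $\h$ make $\Hom_G(\chi,\Wedge^\bullet\h^*\ot\cP)$
an equivariant Koszul complex. Its fiber at $y$ computes
$$
 \Ext^*_{S(\h)\#G}(\chi,M_y)=\Ext^*_H(\Delta(\chi),M_y).
$$
Functions of nonzero degree vanish on $X^T$, so some central element of degree
zero separates $x$ from $x_\chi$. If $\pi(y)=x$, it acts on $\Delta(\chi)$ and
$M_y$ by different scalars. The complex is therefore exact on $\pi^{-1}(x)$.
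\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The kernel is the torsion submodule by the localization theorem. We prove
the two inclusions for the image.

Let $\alpha\in\Ho_T^{2i}(X)$ restrict to $zu^i$, with $z\in B_c$. As the
$\delta_\chi$ have compact support,
$$
 I_\alpha(g)=\sum_\chi\chi(g)\int_Y\delta_\chi\,\pi^*\alpha
$$
lies in $\CC[[u]]$. Put
$m_\chi=\int_{Y^T}\kappa_\chi/{\rm eu}\in\CC((u))$, where ${\rm eu}$ is the
equivariant Euler class of the normal bundle. The localization formula
\cite{AB}, together with (\ref{traces}) and Lemma \ref{block}, gives
\begin{equation}\label{integral}
 I_\alpha(g)=u^iD_-(g)\sum_\chi z(\chi)\chi(g)\,m_\chi .
\end{equation}
Take first $\alpha=1$. Orthogonality of characters yields
$$
 m_\chi=\frac1{|G|}\sum_g\chi(g^{-1})\frac{I_1(g)}{D_-(g)}
 =\frac{\chi(1)}{|G|}\,u^{-n}+O(u^{1-n}).
$$
Indeed only $g=1$ can give a pole of order $n$, and $I_1(1)$ has constant term
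$1$ by (\ref{degree}). For general $\alpha$, (\ref{integral}) and
(\ref{fourier}) now show that $I_\alpha(g)$ is a unit times
$$
 u^{i-\ell(g)}\big(z_{g^{-1}}+O(u)\big).
$$
It has no pole, so $z_{g^{-1}}=0$ whenever $\ell(g)>i$. Thus $z\in F_iB_c$.

Conversely, let $z\in F_iB_c$. The class $\rho_1=\ch\cP$ is invertible, and
$u^iD_+(g)/D_+(1)\in\CC[[u]]$ whenever $z_g\neq0$. So we may define a class on
$Y$ by
$$
 \gamma=\sum_gz_g\,\frac{u^iD_+(g)}{D_+(1)}\,\frac{\rho_g}{\rho_1}.
$$
By (\ref{fourier}) and (\ref{traces}),
$$
 D_+(1)\rho_1\,\gamma=u^i\sum_\chi z(\chi)\chi(1)\kappa_\chi,\qquad
 D_+(1)\rho_1=\sum_\chi\chi(1)\kappa_\chi .
$$
Restrict to the part of $Y^T$ over $x\in X^T$, where $u$ is not a zero
divisor. By Lemma \ref{block}, only those $\chi$ with $x_\chi=x$ contribute,
so $\gamma$ restricts to $z(x)u^i$. The component of $\gamma$ in degree $2i$
therefore extends the pullback of $zu^i$. By Proposition \ref{descent}(ii),
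$zu^i$ extends to $X$.

(ii) By Proposition \ref{descent}(i), $\gr^W_k\Ho_T^k(X)$ embeds in
$\Ho^k_T(X^T)$. It is thus zero for odd $k$, and of Hodge type $(i,i)$ for
$k=2i$. Deligne's canonical bigrading $I^{p,q}$ of a mixed Hodge structure
respects morphisms and tensor products \cite[\S3.1]{PS}. Hence
$R=\bigoplus_iI^{i,i}\Ho_T^{2i}(X)$ is a $\CC[u]$-subalgebra complementary to
the torsion submodule. By (i), $R\cong\Rees B_c$.

(iii) Since $R$ is a direct summand over $\CC[u]$, the algebra $\gr B_c=R/uR$
embeds in $\Ho^*_T(X)/(u)$. The latter embeds in $\Ho^*(X)$ by the Gysin
sequence. The Euler characteristic of $X$ is $|X^T|=\dim B_c$, which gives the
codimension.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weights and symplectic leaves}\label{sec:weights}

We now prove Proposition \ref{descent}. Statements of this kind are familiar
for projective varieties (compare Weber \cite{Weber}). We show that the affine
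variety $X$ obeys the same upper bound on weights, provided the coefficients
are locally constant along its symplectic leaves.

The algebra $Z$ has a Poisson bracket of degree $-2$ that induces the standard
bracket on $S(V)^G$ \cite{EG}. So $\cX$ is a Poisson variety on which $h$ is
Poisson central. By Brown and Gordon \cite[\S7]{BG}, $X$ has finitely many
symplectic leaves, which are smooth locally closed subvarieties. The leaves of
$V^*/G$ are the strata given by conjugacy classes of stabilizers.

Near any point, $\cX$ is analytically a product $D\times\mathcal N$, where the
polydisc $D$ is a neighborhood of the point in its leaf and each slice
$D\times\{q\}$ lies in a leaf. To see this, choose Hamiltonian vector fields
that form a basis of the tangent space of the leaf, and apply their flows in
succession to a transversal. The same holds for $X$ and for $V^*/G$.

Call a constructible complex on $X$ or $V^*/G$ {\bf leafwise} if its
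cohomology sheaves are locally constant on each leaf. Because of the local
product structure, intersection complexes of local systems on leaves are
leafwise. So are all subquotients of the perverse cohomology sheaves of a
leafwise complex.

\begin{lemma}\label{semisimple}
Every leafwise perverse sheaf on $V^*/G$ is semisimple. Its simple summands
are equivariant for scaling.
\end{lemma}

\begin{proof}
A leaf is a free finite quotient of an open subset $U^\circ$ of the fixed space
$U$ of a subgroup, obtained by removing smaller fixed spaces. All fixed spaces
have even dimension. So $U^\circ$ is simply connected, and the leaf has finite
fundamental group. Each simple leafwise perverse sheaf is therefore a summand
of $f_*\CC_U[\dim U]$, where $f:U\to V^*/G$ is one of the natural finite maps.
In particular it is equivariant for scaling, and it is a sheaf placed in a
single degree.

Let $A,A'$ be two such objects, with supports of dimensions $a,a'$. Let
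$i:L\to V^*/G$ be a leaf of dimension $l$ lying in both supports. Then
$i^*A=\mathcal L[a]$ and, by duality, $i^!A'=\mathcal L'[2l-a']$, for local
systems $\mathcal L,\mathcal L'$. Hence
$$
 \Hom(i^*A,i^!A'[1])=\Ho^{1+2l-a-a'}(L,\mathcal L^*\ot\mathcal L').
$$
The degree is negative or equal to $1$, and $\pi_1(L)$ is finite, so this
group is zero. Filtering by leaves gives $\Ext^1(A,A')=0$.
\end{proof}

We use the following facts about mixed Hodge modules
\cite[\S5.1]{Saito88}, \cite[\S\S2.23, 2.24, 4.5, 4.6]{Saito90}, extending
scalars from $\mathbb Q$ to $\CC$ without comment.
\begin{itemize}
\item[(a)] A complex has weights $\leq w$ if and only if all its stalks do.
The complex $\IC$ is pure of weight $0$, the map $\iota$ is a morphism of
complexes of mixed Hodge modules, and $\IH^k$ of any variety has weights
$\geq k$.
\item[(b)] Let $i,j$ be the inclusions of $\{h=0\}$ and $\{h\neq0\}$, and let
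$M'$ be a pure Hodge module of weight $w+1$ on $\{h\neq0\}$. Let $\Psi$ be its
unipotent nearby cycles, and $N:\Psi\to\Psi(-1)$ the logarithm of the
monodromy. Then $i^*j_*M'$ is the cone of $N$. If $N=0$, then $\Psi$ is pure
of weight $w$.
\end{itemize}

\begin{lemma}\label{purity}
If $M$ is a leafwise complex of mixed Hodge modules on $X$ of weights
$\leq w$, then $\Ho^k(X,M)$ has weights $\leq k+w$.
\end{lemma}

\begin{proof}
Using the perverse and weight filtrations, we may assume that $M$ is a pure
Hodge module of weight $w$. Let $M'=M\boxtimes\CC[1]$ on
$X\times\CC^\times\subset\cX$, and let $\psi$ be its perverse sheaf of nearby
cycles on $V^*/G$.

In a chart $D\times\mathcal N$ about a point of $V^*/G$, the function $h$ is
constant on each slice $D\times\{q\}$. So are the cohomology sheaves of $M'$,
where $h\neq0$. Hence $M'$ is pulled back from the second factor
\cite[Proposition 2.7.8]{KS}, and so is $\psi$. Thus $\psi$ is leafwise.

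We compute the monodromy following Verdier \cite{Verdier}. Let the additive
group $\CC$ act on $\cX$, with $\tau$ scaling by $e^{2\pi\sqrt{-1}\tau}$. This
action lifts to translation on the cover $X\times\CC$ used to define nearby
cycles. So $\psi$ is $\CC$-equivariant, and $\tau=1$ acts as the monodromy or
its inverse. As $\CC$ is contractible, a $\CC$-equivariant structure on a
perverse sheaf is unique. By Lemma \ref{semisimple}, $\psi$ has one that
factors through $\CC^\times$. The monodromy is therefore trivial.

By (b), $i^*j_*M'=\Psi[1]\oplus\Psi(-1)$ with $\Psi$ pure of weight $w$. So
the stalk of $j_*M'$ at the vertex has weights $\leq w+2$. Since $j_*M'$ is
equivariant for a contracting action, this stalk is
$$
 R\Gamma(X\times\CC^\times,M')=R\Gamma(X,M)[1]\oplus R\Gamma(X,M)(-1).
$$
The second summand shows that $R\Gamma(X,M)$ has weights $\leq w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
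Complete $\iota$ to a triangle $K\to\CC\to\IC\to K[1]$. The cohomology sheaves
of $K$ vanish in degrees $\leq1$, and $\mathcal H^kK=\mathcal H^{k-1}\IC$ for
$k\geq2$. By (a), $K$ has weights $\leq-1$.

Let $(M,w)$ be one of $(K,-1)$, $(\CC,0)$, $(\IC,0)$. These complexes are
leafwise and their formation commutes with smooth pullback. Their equivariant
cohomology, with its mixed Hodge structure, is computed on the varieties
$(X\times(\CC^b\setminus0))/T$ for large $b$. We also apply (\ref{decomp}) to
these varieties. The Gysin sequence is
$$
 \Ho^{k+1}(X,M)\to\Ho^k_T(X,M)(-1)\xrightarrow{\ u\ }\Ho_T^{k+2}(X,M)
 \to\Ho^{k+2}(X,M).
$$
By Lemma \ref{purity} and induction on $k$, the weights of $\Ho^k_T(X,M)$ are
at most $k+w$. The first term has no weight $k+w+2$, so $u$ is injective on
the quotients of top weight. Consequently
\begin{equation}\label{tors}
 \text{every torsion element of }\Ho^k_T(X,M)\text{ lies in }W_{k+w-1}.
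\end{equation}

(i) Take $M=\CC$. It remains to show that $W_{k-1}\Ho^k_T(X)$ is torsion. It
restricts to zero in $\Ho^k_T(X^T)$, which is pure of weight $k$, so the
localization theorem applies.

(ii) Let $\gamma\in\Ho^k_T(Y)$ extend the pullback of $\beta$. For large $m$,
localization gives $\alpha'\in\Ho_T^{k+2m}(X)$ restricting to $u^m\beta$. Then
$u^m\gamma-\pi^*\alpha'$ is torsion, and after increasing $m$ we may assume it
is zero. By (\ref{decomp}),
$$
 u^m\,p(\gamma)=\iota(\alpha').
$$
Let $\eta$ be the image of $p(\gamma)$ under the connecting map
$\IH^k_T(X)\to\Ho_T^{k+1}(X,K)$. Then $u^m\eta=0$, so $\eta\in W_{k-1}$ by
(\ref{tors}). But $\IH^k_T(X)$ is pure of weight $k$, by the bound above and
(a). The image of the connecting map therefore meets $W_{k-1}$ in zero, and
$\eta=0$.

Hence $p(\gamma)=\iota(\alpha)$ for some $\alpha\in\Ho^k_T(X)$. Applying $s$
gives $\pi^*(u^m\alpha)=\pi^*\alpha'$. Since $Y^T$ maps onto the finite set
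$X^T$, the class $\alpha$ restricts to $\beta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Odd cohomology for $G(2,1,n)$}\label{sec:B}

Let $G=G(2,1,n)$ be the Weyl group of type $B_n$. Write $X_{n,m}$ for $X_c$
when $c$ is $1$ on conjugates of transpositions and $m$ on diagonal
reflections. Twisting by a linear character gives $X_{n,m}\cong X_{n,-m}$.

\begin{thm}\label{typeB}
If $m$ is an integer and $m+5\leq n\leq 2m+3$, then $\Ho^7(X_{n,m})\neq0$. In
particular, for every $n\geq7$ both (\ref{COH}) and (\ref{ECOH}) fail for
$X_{n,n-5}$.
\end{thm}

We compare two counts, one from the singularities of $X_{n,m}$ and one from
Theorem \ref{main}. Let $N_k(n)$ be the number of conjugacy classes of
$G(2,1,n)$ with $\ell(g)=k$. Record the lengths of the positive cycles, less
one, and the lengths of the negative cycles. Then $N_k(n)$ counts pairs of
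partitions of total size $k$ whose first member has at most $n-k$ parts. For
$n\geq2k$ and $k=0,\dots,5$, its values are
\begin{equation}\label{numbers}
 1,\quad 2,\quad 5,\quad 10,\quad 20,\quad 36.
\end{equation}
By \cite[Theorem 1.8]{EG}, a smooth Calogero--Moser space for $G(2,1,n)$ has
Betti numbers $b_{2k}=N_k(n)$ and no odd cohomology.

The singularities of $X_{n,m}$ are known \cite{Martino08,BMS}. We derive the
part we need in the course of the next proof.

\begin{prop}\label{betti}
If $m$ is a positive integer and $m+2\leq n\leq2m+3$, then
$$
 b_{2k}(X_{n,m})-b_{2k+1}(X_{n,m})=N_k(n)-\sum_{j=1}^{m+1}N_{k-j}(n-m-1).
$$
\end{prop}

\begin{proof}
Consider the quiver with vertices $\infty,0,1$, one arrow joining $\infty$ to
$0$, and two arrows joining $0$ and $1$. For $\lambda=(\lambda_0,\lambda_1)$
and $v=(v_0,v_1)$, let $\M_\lambda(v)$ be the affine quiver variety. Its
points are the semisimple modules of dimension $(1,v_0,v_1)$ over the deformed
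preprojective algebra with parameter $(-\lambda\cdot v,\lambda_0,\lambda_1)$.
For all $n$ and all complex $m$,
\begin{equation}\label{quiver}
 X_{n,m}\cong\M_\lambda(n,n),\qquad\lambda=(m+1,-m);
\end{equation}
see \cite[\S11]{EG}, \cite{Martino08} and \cite[Theorem 3.10]{Gordon08}. For
finite dimensional modules $M,M'$ one has \cite{CBK}
\begin{equation}\label{ext}
 \dim\Ext^1(M,M')=\dim\Hom(M,M')+\dim\Hom(M',M)-(M,M'),
\end{equation}
where $(M,M')$ is the symmetric Cartan form of the dimension vectors.

We list the points of $X=X_{n,m}$. The dimension of a module that vanishes at
$\infty$ is orthogonal to $\lambda$, so it is a multiple of the real root
$\alpha=(m,m+1)$. There is a simple module $S$ of dimension $\alpha$
\cite[Theorem 1.2]{CB}. By (\ref{ext}) it is the only simple module that
vanishes at $\infty$. So each point of $X$ has the form $M\oplus S^{\oplus k}$
with $M$ simple. By (\ref{ext}) again,
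$$
 0\leq\dim\Ext^1(M,M)=2\big(n-k(k+m)\big).
$$
As $n\leq2m+3$, this forces $k\leq1$.

It follows that every point of $X'=\M_\lambda(n-m,n-m-1)$ is a simple module,
so $X'$ is smooth. The map $M\mapsto M\oplus S$ identifies $X'$ with the
closed set of nonsimple points of $X$. Since $\lambda_0\neq0$, the reflection
functor at the vertex $0$ \cite{Maffei} gives
$$
 X'\cong\M_{(-m-1,\,m+2)}(n-m-1,\,n-m-1).
$$
By (\ref{quiver}), $X'$ is a smooth Calogero--Moser space for $G(2,1,n-m-1)$.

Let $\widetilde X$ be the quiver variety of modules of dimension $(1,n,n)$ that
have no nonzero submodule vanishing at $\infty$. It is smooth and projective
over $X$. Quiver varieties with generic parameters and the same dimension
vector are diffeomorphic \cite[Corollary 4.2]{Nakajima}. So $\widetilde X$ has
the cohomology of a smooth Calogero--Moser space for $G(2,1,n)$.

The map $\widetilde X\to X$ is bijective off $X'$. Its fiber over $M\oplus S$
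consists of the nonsplit extensions with submodule $M$ and quotient $S$. By
(\ref{ext}), $\dim\Ext^1(S,M)=m+2$, so the fiber is homeomorphic to
$\PP^{m+1}$. Let $E$ be the preimage of $X'$. Powers of an ample class give a
basis of the cohomology of every fiber of $E\to X'$. Proper base change then
gives
$$
 \Ho^*(E)\cong\Ho^*(X')\ot\Ho^*(\PP^{m+1})
$$
as graded vector spaces. Thus $\widetilde X$, $X'$ and $E$ have no odd
cohomology, and the long exact sequence of the modification breaks into pieces
$$
 0\to\Ho^{2k}(X)\to\Ho^{2k}(\widetilde X)\oplus\Ho^{2k}(X')\to\Ho^{2k}(E)
 \to\Ho^{2k+1}(X)\to0.
$$
The formula follows by counting dimensions.
\end{proof}

\begin{lemma}\label{JM}
For $n\geq6$ and any $m$, we have $\dim F_3B_c/F_2B_c\geq3$.
\end{lemma}

\begin{proof}
Let $J_i=\sum c(r)r$, summed over the reflections that lie in $G(2,1,i)$ but
not in $G(2,1,i-1)$. The Cherednik algebra contains $n$ commuting
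Dunkl--Opdam elements of degree zero. Together with $G$ they generate the
algebra $H^*_{2,1,n}$ of \cite{RS}, which is a graded Hecke algebra for a
nonfaithful action \cite[Theorem 9.8]{SW}. Suitably normalized, they act on
$\chi\subset\Delta(\chi)$ as $J_1,\dots,J_n$, and their symmetric polynomials
are central in $H$ by a theorem of Martino \cite{Martino14}. Hence
$P_k=\sum_iJ_i^k$ lies in $B_c$. It is a combination of products of $k$
reflections, so $P_k\in F_kB_c$.

Consider the coefficients of $P_1^3$, $P_1P_2$ and $P_3$ at the permutations
$$
 g_1=(1,2)(3,4)(5,6),\qquad g_2=(1,2,3)(4,5),\qquad g_3=(1,2,3,4),
$$
each of which has $\ell=3$. If $g_j$ is a product of three reflections, their
hyperplanes intersect in $\h^{g_j}$. They are therefore distinct
transpositions that connect the entries of each cycle of $g_j$, and the
product carries coefficient $1$. All reflections in $J_i$ move the $i$-th
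coordinate. It follows that $g_1$ occurs in $P_1^3$ but not in $P_1P_2$ or
$P_3$, that $g_2$ occurs in $P_1P_2$ but not in $P_3$, and that $g_3$ occurs in
$P_3$. The three elements are thus independent modulo $F_2B_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeB}]
The hypotheses give $m\geq2$, $n\geq7$ and $n-m-1\geq4$. By Proposition
\ref{betti} and (\ref{numbers}),
$$
 b_6(X_{n,m})-b_7(X_{n,m})=10-(5+2+1)=2.
$$
By Theorem \ref{main}(iii) and Lemma \ref{JM}, $b_6(X_{n,m})\geq3$. Hence
$b_7(X_{n,m})\geq1$, and Corollary \ref{equiv} completes the proof.
\end{proof}

\begin{remark}
In larger rank, Proposition \ref{betti} alone gives a counterexample,
independently of Theorem \ref{main}. Take $n=13$, $m=5$ and $k=5$. Since
$N_4(7)=19$,
$$
 b_{10}(X_{13,5})-b_{11}(X_{13,5})=36-(19+10+5+2+1)=-1,
$$
so $\Ho^{11}(X_{13,5})\neq0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
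\end{document}
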